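\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{recollection}[thm]{Recollection}
\newtheorem{obsv}[thm]{Observation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Cons}{Cons}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ssupp}{SS}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\wh}{wh}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\RR}{\mathbb R}
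\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbf K}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}

\title{Proper kernels and proper Lagrangian correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ and $Y$ be closed real analytic manifolds with subanalytic isotropic stops $\Lambda$ and $\Sigma$.
A constructible sheaf on $X\times Y$ whose microsupport is a proper Lagrangian correspondence induces a functor
$\Sh_\Lambda(X)^\omega\to\Sh_\Sigma(Y)^\omega$ of wrapped sheaf categories.
We prove a converse: for every exact functor $\Theta$ between these categories,
$\Theta\oplus\Theta[1]$ is induced by such a sheaf.
The functor category is the idempotent completion of a Verdier quotient of the category of proper correspondences.
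In the fully wrapped case we determine exactly when $\Theta$ itself is induced by a proper correspondence.
There is a single obstruction, in the cohomology of $X$ with coefficients in the Whitehead spectrum of $Y$.
Over $\ZZ$ it vanishes when $Y$ is aspherical and satisfies the Farrell--Jones conjecture,
and it is nonzero for an autoequivalence of the wrapped category of $T^*(S^1\times L(5,1))$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and background}

Let $X$ and $Y$ be closed real analytic manifolds.
Let $\Lambda\subseteq T^*X$ and $\Sigma\subseteq T^*Y$ be closed conic subanalytic isotropics containing the zero sections.
By Ganatra--Pardon--Shende \cite{GPS}, the compact objects $\Sh_\Lambda(X)^\omega$ form a model for a partially wrapped Fukaya category of $T^*X$.
Functors between such categories can be approached in two ways.

The first is geometric.
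Gao \cite{Gao} constructs Floer-theoretic functors from Lagrangian correspondences whose projection to the target is proper.
Ganatra--Kuo--Li--Wu \cite{GKLW} prove a sheaf-theoretic generalization that allows stops.
They give conditions on the microsupport of a constructible sheaf $L$ on $X\times Y$ under which
convolution with the wrapped kernel $\iota^*_{-\Lambda\times\Sigma}L$ preserves compact objects.

The second is categorical, and it describes all functors.

\begin{recollection}[{\cite{KL,Hu}}]\label{hu}
By Kuo--Li, convolution gives an equivalence
\[
\Sh_{-\Lambda\times\Sigma}(X\times Y)\simeq\Sh_{-\Lambda}(X)\otimes\Sh_\Sigma(Y)
\simeq\Fun^L(\Sh_\Lambda(X),\Sh_\Sigma(Y)).
\]
By Hu, the functor $(-)*K$ preserves compact objects if and only if every fiber $K|_{\{x\}\times Y}$ is compact in $\Sh_\Sigma(Y)$.
We call such a $K$ a \emph{proper kernel}.
Proper kernels therefore form the category $\Fun^{\mathrm{ex}}(\Sh_\Lambda(X)^\omega,\Sh_\Sigma(Y)^\omega)$.
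\end{recollection}

A proper kernel usually has infinite stalks, and its microsupport lies in the fixed set $-\Lambda\times\Sigma$.
So this classification does not exhibit a correspondence.
The geometric conditions of \cite{Gao,GKLW}, on the other hand, are sufficient conditions.
This leaves the symplectic analogue of the representability problem for Fourier--Mukai functors.

\begin{question}\label{question}
Which functors $\Sh_\Lambda(X)^\omega\to\Sh_\Sigma(Y)^\omega$ are induced by proper Lagrangian correspondences?
\end{question}

We answer Question~\ref{question} up to direct summands for all stops, and exactly in the fully wrapped case.

\subsection{Main results and overview}

As in \cite{GKLW}, a correspondence is given by a constructible sheaf.

\begin{defn}\label{def:corr}
A sheaf $L$ on $B\times Y$, with $B$ a manifold, \emph{avoids} $\Sigma$ if $\ssupp(L)\subseteq T^*B\times Z$
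for some closed conic $Z\subseteq T^*Y$ with $Z\cap\Sigma=0_Y$.
A \emph{proper correspondence} from $(X,\Lambda)$ to $(Y,\Sigma)$ is a constructible sheaf $L$ on $X\times Y$ that avoids $\Sigma$ and satisfies
\begin{equation}\label{eq:proper}
\ssupp(L)\cap(T^*X\times 0_Y)\subseteq-\Lambda\times 0_Y.\end{equation}
We say that $L$ \emph{represents} the kernel $\iota^*_{-\Lambda\times\Sigma}L$.
\end{defn}

When $\Lambda$ and $\Sigma$ are the zero sections, the definition says that $\ssupp(L)\to T^*Y$ is proper, which is Gao's condition.
In general, \cite{GKLW} allows the preimage of $\Sigma$ under the correspondence to be merely squeezable towards $\Lambda$.
We require it to lie in $\Lambda$.
Our first theorem says that even this restrictive condition accounts for every functor.

\begin{thm}[Theorem~\ref{main1} and Corollary~\ref{equivalence}]\label{A}
A kernel $K\in\Sh_{-\Lambda\times\Sigma}(X\times Y)$ is proper if and only if $K\oplus K[1]$ is represented by a proper correspondence.
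Moreover, let $\Pc$ be the category of proper correspondences, and let $\Nc\subseteq\Pc$ consist of those that represent zero.
Then
\[
(\Pc/\Nc)^{\mathrm{idem}}\simeq\Fun^{\mathrm{ex}}(\Sh_\Lambda(X)^\omega,\Sh_\Sigma(Y)^\omega).
\]
\end{thm}

Now let $\Lambda$ and $\Sigma$ be the zero sections, and let $k$ be the coefficient ring.
The wrapped cotangent fibers $y\mapsto\iota^*k_y$ define the \emph{assembly map}
\[
Y_+\wedge\KK(k)\longrightarrow\KK(\Loc(Y)^\omega).
\]
Its cofiber $\Wh(Y)$ is the \emph{Whitehead spectrum} of $Y$ over $k$.
A proper kernel $K$ is a local system on $X$ with values in $\Loc(Y)^\omega$.
It therefore defines a class $\wh(K)\in\Wh(Y)^0(X)$, namely
\[
X\longrightarrow\Loc(Y)^{\omega,\simeq}\longrightarrow\Omega^\infty\KK(\Loc(Y)^\omega)\longrightarrow\Omega^\infty\Wh(Y).
\]

\begin{thm}[Theorem~\ref{main2}]\label{B}
In the fully wrapped case, a proper kernel $K$ is represented by a proper correspondence if and only if $\wh(K)=0$.
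\end{thm}

\begin{cor}[Corollary~\ref{fj} and Example~\ref{lens}]
Let $k=\ZZ$.
\begin{enumerate}
\item If $Y$ is aspherical and satisfies the Farrell--Jones conjecture, for instance if $Y$ is nonpositively curved,
then every exact functor $\Loc(X)^\omega\to\Loc(Y)^\omega$ is induced by a proper correspondence.
\item If the assembly map is not surjective on homotopy groups, for instance if $Y=S^3$, then this fails for some $X$.
\item The category $\Loc(S^1\times L(5,1))^\omega$ has an autoequivalence that is not induced by any proper correspondence.
\end{enumerate}
\end{cor}

To prove Theorem~\ref{A}, we first write $K$ as a retract of the wrapping of a constructible sheaf.
This sheaf need not satisfy \eqref{eq:proper}.
We move it forwards in $X$ and backwards in $Y$, and glue the two ends of the resulting family.
The unwanted covectors cancel in this mapping torus.
To prove Theorem~\ref{B}, we compute the homotopy type of the space of constructible sheaves on $Y$,
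with proper correspondences as families (Theorem~\ref{square}).

\begin{rem}
Both proofs use ideas from manifold topology.
The mapping torus is a microlocal form of Mather's trick \cite{Mat}; compare the fiber smoothing theorem of Casson--Gottlieb \cite{CG}.
Theorem~\ref{B} is a microlocal counterpart of the topological index theorem of Dwyer--Weiss--Williams and its converse \cite{DWW},
and its proof follows the pattern of Waldhausen's description of the Whitehead space \cite{Wal}.
The idea of modeling the source of assembly by families of constructible sheaves comes from Lurie's lectures \cite{Lur},
which treat the piecewise linear case.
Whitehead torsion also constrains closed exact Lagrangians, by Abouzaid--Kragh \cite{AK}.
\end{rem}

\begin{rem}
The Lagrangians $\ssupp(L)$ that we produce are conic and in general singular.
We do not claim that they can be replaced by smooth embedded Lagrangians.
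\end{rem}

\subsection{Notations and conventions}

We fix a commutative ring spectrum $k$, such as $\ZZ$ or the sphere.
Sheaves take values in $\Mod_k$, and functors and tensor products of sheaf categories are $k$-linear.
For microlocal sheaf theory with these coefficients, see \cite{RS,Kuo,KL}.

A \emph{constructible} sheaf is subanalytically constructible and has perfect stalks.
For a stratification $P$, the category $\Cons_P$ carries no condition on stalks.
Triangulations are subanalytic Whitney triangulations, so that $\Cons_P=\Sh_{N^*P}\simeq\Fun(P,\Mod_k)$.

\begin{notation}
We omit base points from the notation for covectors, and write $\dot T^*Y=T^*Y\setminus 0_Y$.
The left adjoint of $\Sh_\Sigma(Y)\subseteq\Sh(Y)$ is $\iota_\Sigma^*$.
The connective algebraic $K$-theory spectrum is $\KK$, and $\Ac^\simeq$ is the space of objects of a category $\Ac$.
\end{notation}

\section{Preliminaries}

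\subsection{Microsupport estimates}

We use the estimates of \cite[\S5.4]{KS} for proper pushforward, noncharacteristic pullback and tensor product.
Together they give the following.

\begin{recollection}\label{estimate}
Let $L_1$ and $L_2$ be sheaves on $B_1\times B_2$ and $B_2\times B_3$, such that the tensor product of their pullbacks has proper support over $B_1\times B_3$.
Suppose that no $\eta\ne0$ has both $(0,\eta)\in\ssupp(L_1)$ and $(-\eta,0)\in\ssupp(L_2)$.
Then
\[
\ssupp(L_1*L_2)\subseteq\{(\xi,\zeta)\mid(\xi,\eta)\in\ssupp(L_1)\text{ and }(-\eta,\zeta)\in\ssupp(L_2)\text{ for some }\eta\}.
\]
\end{recollection}

\begin{recollection}[{\cite{Hu,Kuo}}]\label{compacts}
A constructible sheaf $F$ on a closed manifold is compact in $\Cons_P$, for every triangulation $P$ adapted to it.
In particular, $\iota_\Sigma^*F$ is compact for every constructible $F$ on $Y$.
The objects $\iota_\Sigma^*F$, with $F$ constructible and avoiding $\Sigma$, generate $\Sh_\Sigma(Y)$.
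\end{recollection}

\subsection{Isotopies and wrapping}

Let $\Mc$ be a sheaf on $B\times\RR$ with fibers $\Mc_t$, and let $\tau$ be the coordinate dual to $t$.
Suppose that $\tau\le0$ on $\ssupp(\Mc)$.
Then for $a\le b$ there is a \emph{continuation map}
\[
\Mc_a\xleftarrow{\ \simeq\ }\pi_*(\Mc|_{B\times[a,b]})\longrightarrow\Mc_b.
\]
All continuation maps are equivalences if and only if $\tau=0$ on $\ssupp(\Mc)$.

\begin{recollection}[{\cite{GKS,Kuo}}]\label{gks}
Let $H$ be a smooth function on $\dot T^*Y$, homogeneous of degree one and extended by zero to $0_Y$.
Its Hamiltonian flow is quantized by a one-parameter group $T^H_t$ of autoequivalences of $\Sh(Y)$.
We also let it act on the second factor of $\Sh(B\times Y)$.
On microsupports, $T_t^H$ fixes the component $\xi\in T^*B$ and moves a nonzero component $\eta\in T^*Y$ by the flow.
It preserves the condition $\eta=0$.
The sheaves $T_t^HM$ are the fibers of a sheaf on $B\times Y\times\RR$ whose microsupport satisfies $\tau=-H(\eta)$.

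If $0\le H\le H'$ and $t\ge0$, there are compatible continuation maps $\mathrm{id}\to T_t^H\to T_t^{H'}$.
If $H$ is analytic, the kernel of the family is constructible.
We write $R_t$ for the case $H=|\eta|$, using an analytic metric.
For small $\delta>0$, the kernel of $R_{-\delta}$ is the constant sheaf on $\{(y,y')\mid d(y,y')\le\delta\}$.
\end{recollection}

\begin{notation}
We write
\[
W=\mathrm{id}\otimes\iota^*_\Sigma\colon\Sh(B\times Y)\longrightarrow\Sh(B)\otimes\Sh_\Sigma(Y)\subseteq\Sh(B\times Y)
\]
for fiberwise wrapping.
It commutes with pullback and convolution in the variable $B$.
We fix a smooth homogeneous $H\ge0$ with zero set $\Sigma$, and put $T_t=T_t^H$.
\end{notation}

The following is a form of Kuo's wrapping formula \cite{Kuo}.

\begin{obsv}\label{colimit}
We have $W\simeq\colim_{t\to\infty}T_t$.
Indeed, by the equation $\tau=-H$, a sheaf lies in $\Sh_\Sigma(Y)$ exactly when its continuation maps for $H$ are equivalences.
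This holds for $\colim_tT_tF$.
For $G\in\Sh_\Sigma(Y)$ it also gives $\map(T_tF,G)\simeq\map(F,T_{-t}G)\simeq\map(F,G)$.
\end{obsv}

\section{Wrapping proper correspondences}

In this section we show that $W$ embeds $\Pc/\Nc$ fully faithfully into the category of proper kernels.

\begin{lem}\label{ss-of-w}
Let $L$ be a sheaf on $B\times Y$ that avoids $\Sigma$.
Let $\Gamma\subseteq T^*B$ be closed and conic, with $\ssupp(L)\cap(T^*B\times0_Y)\subseteq\Gamma\times0_Y$.
Then $WL\in\Sh_\Gamma(B)\otimes\Sh_\Sigma(Y)$.
\end{lem}

\begin{proof}
Since $\Sh_\Sigma(Y)$ is compactly generated, we may test the assertion with cocontinuous functors $\Sh_\Sigma(Y)\to\Mod_k$.
By Recollection~\ref{hu}, these have the form $(-)*G$ with $G\in\Sh_{-\Sigma}(Y)$.
The right adjoint of $(-)*G\colon\Sh(Y)\to\Mod_k$ is $V\mapsto\mathcal{H}om(G,\omega_Y\otimes V)$, which takes values in $\Sh_\Sigma(Y)$.
Hence $(WL)*G\simeq L*G$.
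By Recollection~\ref{estimate}, each $\xi\in\ssupp(L*G)$ has $(\xi,\eta)\in\ssupp(L)$ for some $\eta\in\Sigma$.
Then $\eta=0$, so $\xi\in\Gamma$.
\end{proof}

\begin{obsv}\label{isotopy}
Suppose that $H'\ge0$ and that the family $T^{H'}_sM$ avoids $\Sigma$ for $s$ in a neighborhood of $[0,1]$.
On its microsupport, $\eta=0$ implies $\tau=0$.
By Lemma~\ref{ss-of-w}, the continuation maps $M\to T_s^{H'}M$ become equivalences under $W$ for $0\le s\le1$.
\end{obsv}

The first part of the next proposition is the easy case of the criterion of \cite{GKLW}.

\begin{prop}\label{sufficient}
\begin{enumerate}
\item A proper correspondence $L$ represents $WL$, and $WL$ is a proper kernel.
\item If $L_1$ and $L_2$ are composable proper correspondences, then $L_1*L_2$ is a proper correspondence.
It represents $WL_1*WL_2$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{ss-of-w}, $WL$ lies in $\Sh_{-\Lambda\times\Sigma}(X\times Y)$, so it equals $\iota^*_{-\Lambda\times\Sigma}L$.
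Its fibers are compact by Recollection~\ref{compacts}. This proves (1).

For (2), let $(Y,\Sigma)$ be the middle term.
If $(-\eta,0)\in\ssupp(L_2)$ then $\eta\in\Sigma$.
If also $(\xi,\eta)\in\ssupp(L_1)$, then $\eta=0$ and $\xi\in-\Lambda$.
So Recollection~\ref{estimate} applies, and it gives both conditions of Definition~\ref{def:corr}.
Finally, $W(L_1*L_2)\simeq L_1*WL_2\simeq WL_1*WL_2$, as in the proof of Lemma~\ref{ss-of-w}.
\end{proof}

Constructible sheaves are usually not compact in $\Sh(X\times Y)$.
Nevertheless, every morphism between their wrappings appears in finite time.

\begin{prop}\label{finite-time}
Let $L$ and $M$ be constructible sheaves on $X\times Y$ that avoid $\Sigma$.
Then the map
\[
\colim_{t\to\infty}\map(L,T_tM)\longrightarrow\map(L,WM)
\]
is an equivalence.
\end{prop}

\begin{proof}
For arbitrary sheaves $L$ and $M$, let $D(L,M)$ be the cofiber of this map.
The functor $D$ inverts the continuation maps of $H$ in each variable, since they only reindex the colimit.

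Choose a set $Z$ as in Definition~\ref{def:corr} that works for both $L$ and $M$.
Choose a strictly positive Hamiltonian $H_1\ge H$ that agrees with $H$ near $Z\setminus0_Y$.
For a small time $\epsilon>0$, the flows of $H_1$ and $H$ have the same effect on $L$ and $M$.
Take a small $\delta>0$ with $\delta|\eta|\le\epsilon H_1$.
Then the continuation maps of $H$ factor as
\[
L\to R_\delta L\to T_\epsilon L,\qquad T_{-\epsilon}M\to R_{-\delta}M\to M.
\]

Let $Q$ be a triangulation of $Y$ of mesh less than $\delta$.
Let $J$ be convolution with the constant sheaf on $\bigcup_{\sigma\in Q}\bar\sigma\times\bar\sigma$.
This closed set lies between the diagonal and $\{d\le\delta\}$, so $R_{-\delta}\to\mathrm{id}$ factors through $J$.
The functor $J$ is cocontinuous and takes $\Sh(Y)$ into $\Cons_Q(Y)$.
Its kernel is a finite extension of sheaves $k_\sigma\boxtimes k_{\sigma'}$.
Hence $M_1=JM$ is constructible for $P\times Q$, for some triangulation $P$ of $X$.

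The map $T_{-\epsilon}M\to M$ factors through $M_1$, so $D(L,M)$ is a retract of $D(L,M_1)$.
Next, the equivalence $D(T_\epsilon L,M_1)\to D(L,M_1)$ factors through $D(R_\delta L,M_1)$.
Since $\map(R_\delta L,-)\simeq\map(L,R_{-\delta}-)$, it also factors through the cofiber of
\[
\colim_t\map(L,JT_tM_1)\longrightarrow\map(L,\colim_tJT_tM_1).
\]
All the sheaves $JT_tM_1$ lie in $\Cons_{P\times Q}$.
Apply Recollection~\ref{compacts} to a triangulation that refines $P\times Q$ and is adapted to $L$.
It shows that this cofiber is zero.
Hence $D(L,M_1)=0$.
\end{proof}

The sheaves $T_tM$ need not be subanalytically constructible. This is repaired by an approximation.

\begin{cor}\label{analytic}
Let $L$ and $M$ be as in Proposition~\ref{finite-time}.
\begin{enumerate}
\item Every morphism $WL\to WM$ is induced by a morphism $L\to T_1^{H'}M$, for an analytic $H'$ as in Observation~\ref{isotopy}.
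\item If $f\colon L\to M$ has $Wf=0$, then the composite $L\to M\to T_1^{H'}M$ vanishes for some such $H'$.
\end{enumerate}
In particular, $W$ induces a fully faithful functor on $\Pc/\Nc$.
\end{cor}

\begin{proof}
By Proposition~\ref{finite-time}, both statements hold with $T_tM$ in place of $T_1^{H'}M$, for large $t$.
The flow of $H$ fixes $\Sigma$, so it keeps $Z\setminus0_Y$ away from $\Sigma$.
Choose an analytic $H'>tH$ that is $C^1$-close to $tH$ on the cosphere bundle.
Its flow has the same property for times near $[0,1]$.
Now compose with $T_tM\to T_1^{H'}M$.

If $M$ is a proper correspondence, so is $T_1^{H'}M$, and $M\to T_1^{H'}M$ becomes invertible in $\Pc/\Nc$.
So (1) gives fullness and (2) gives faithfulness.
\end{proof}

\section{Representing proper kernels}

We need an isotopy on $X$ that fixes $-\Lambda$, is strictly positive elsewhere, and has a constructible kernel.
An analytic Hamiltonian cannot have a prescribed zero set, so we write down the kernel directly.

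\begin{lem}\label{phi}
There is a family of functors $\Phi_s\colon\Sh(X)\to\Sh(X)$, for $|s|<3$, with $\Phi_0=\mathrm{id}$.
It is given by a constructible kernel on $X\times X\times(-3,3)$, whose microsupport away from the zero section is contained in
\[
\{(-\xi,\ \psi_s(\xi),\ \tau)\mid\xi\ne0,\ \tau=-G_s(\psi_s(\xi))\}.
\]
Here $\psi_s$ is a homogeneous $C^1$ isotopy of $\dot T^*X$ fixing $-\Lambda$, and $G_s\ge0$ vanishes exactly on $-\Lambda$.
For $\xi\notin-\Lambda$, the Liouville form is nonzero on the velocity of the path $s\mapsto\psi_s^{-1}(\xi)$.
\end{lem}

\begin{proof}
Use an analytic metric on $X$ to identify vectors with covectors, and fix a small $r>0$.
By \cite{DM}, there is a subanalytic $C^2$ function $g\ge0$ on the unit cosphere bundle that vanishes exactly on $-\Lambda$.
Rescale it to be $C^2$-small. Put
\[
E=\{(x,\exp_x(-\rho\xi),s)\mid|\xi|=1,\ 0\le\rho\le r-sg(x,\xi)\}.
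\]
This is a closed subanalytic domain with $C^2$ boundary.
Away from the zero section, $\ssupp(k_E)$ is the inward conormal of $\partial E$.
On it, $\tau$ is a negative multiple of $g$.

For $s=0$, the conormal of the slice $\partial E_s$ is the graph of the geodesic flow for time $-r$.
For other $s$ it is $C^1$-close to this graph, so it is the graph of a homogeneous $C^1$ diffeomorphism.
Over the zeros of $g$ it does not depend on $s$, because $dg$ vanishes there as well.
Let $\Phi_s$ be convolution with $k_{E_s}$, followed by the quantized geodesic flow on $X$ for time $r$.
This gives the stated description of the microsupport.

The total Liouville form vanishes on a conormal bundle.
Evaluating it along a path with $\psi_s(\xi)$ constant gives the last assertion.
\end{proof}

Since $\tau\le0$, there are continuation maps $\Phi_s\to\Phi_{s'}$ for $s\le s'$.
They are equivalences on $\Sh_{-\Lambda}(X)$.
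We let $\Phi_s$ act on the first factor of $\Sh(X\times Y)$.

\begin{thm}\label{main1}
A kernel $K\in\Sh_{-\Lambda\times\Sigma}(X\times Y)$ is proper if and only if $K\oplus K[1]$ is represented by a proper correspondence.
\end{thm}

\begin{proof}
Retracts of proper kernels are proper, so one direction is Proposition~\ref{sufficient}.
Suppose that $K$ is proper.

\emph{Step 1: a constructible model.}
Choose a triangulation $P$ of $X$ with $-\Lambda\subseteq N^*P$.
The poset $P$ is finite and the fibers of $K$ are compact.
Hence $K$ is compact in
\[
\Cons_P(X)\otimes\Sh_\Sigma(Y)\simeq\Fun(P,\Sh_\Sigma(Y)).
\]
Consider the objects $WM$, where $M$ is constructible, avoids $\Sigma$, and has $\ssupp(M)\subseteq N^*P\times T^*Y$.
By Recollection~\ref{compacts}, exterior products among these $M$ give compact generators of this category.
By Corollary~\ref{analytic}, the objects $WM$ are closed under cones.
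So for one such $M$ there is a retraction
\[
K\xrightarrow{\ j\ }WM\xrightarrow{\ p\ }K.
\]

\emph{Step 2: the mapping torus.}
The sheaf $\Phi_2M$ is constructible and avoids $\Sigma$.
By Corollary~\ref{analytic}, the composite
\[
W\Phi_2M\simeq\Phi_2WM\xrightarrow{\Phi_2p}\Phi_2K\xleftarrow{\ \simeq\ }K\xrightarrow{\ j\ }WM
\]
is induced by a morphism $f'\colon\Phi_2M\to T_1^{H'}M$.
Let $\Mc$ be the constructible family, defined for $s$ near $[0,1]$, with fibers
\[
\Mc_s=\Phi_sT^{H'}_{1-s}M.
\]
It avoids $\Sigma$, and its microsupport satisfies
\begin{equation}\label{eq:tau}
\tau=H'(\eta)-G_s(\xi).
\end{equation}
Let $f$ be the composite
\[
\Mc_1=\Phi_1M\longrightarrow\Phi_2M\xrightarrow{\ f'\ }\Mc_0.
\]
Put $C=\pi_*(\Mc|_{X\times Y\times[0,1]})$, with restriction maps $r_0\colon C\to\Mc_0$ and $r_1\colon C\to\Mc_1$.
Define
\[
L=\fib(r_0-fr_1\colon C\to\Mc_0).
\]
This sheaf is constructible and avoids $\Sigma$.

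\emph{Step 3: the microsupport.}
Fix a covector $v=(\xi,0)$ with $\xi\notin-\Lambda$.
We work in the quotient of $\Sh(X\times Y)$ by the thick subcategory of sheaves whose microsupport omits $v$.

First, $r_0$ is invertible in this quotient.
Its fiber is $\pi_*(\Mc\otimes k_{(0,1]})$.
By \eqref{eq:tau}, the tensor product is noncharacteristic.
The covectors of $\ssupp(\Mc)$ over $v$ have $\tau=-G_s(\xi)<0$, while $\tau\le0$ on $\ssupp(k_{(0,1]})$.
No sum of the two has $\tau=0$, so $v$ is not in the microsupport of the pushforward.

Second, $f$ is zero in this quotient.
The Liouville form is nonzero along the path $s\mapsto\psi_s^{-1}(\xi)$.
So this path cannot stay in the subanalytic isotropic $N^*P$ for all $s\in[1,2]$.
For some $s\in[1,2]$ we therefore have $v\notin\ssupp(\Phi_sM)$, and $f$ factors through $\Phi_sM$.

It follows that $r_0-fr_1$ is invertible in the quotient, that is, $v\notin\ssupp(L)$.
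Thus $L$ is a proper correspondence.

\emph{Step 4: the wrapping.}
By Observation~\ref{isotopy}, $W\Mc$ is identified over $[0,1]$ with the family $\Phi_sWM$.
Hence $Wr_0$ is an equivalence, and $Wr_1\circ(Wr_0)^{-1}$ is the continuation map $WM\to\Phi_1WM$.
Therefore $WL\simeq\fib(1-e)$, where $e$ is the composite
\[
WM\longrightarrow\Phi_2WM\xrightarrow{\Phi_2p}\Phi_2K\xleftarrow{\ \simeq\ }K\xrightarrow{\ j\ }WM.
\]
By naturality of continuation maps, $e=jp$.
This is an idempotent with image $K$, so $WL\simeq K\oplus K[-1]$.
Thus $L[1]$ represents $K\oplus K[1]$.
\end{proof}

\begin{cor}\label{equivalence}
Wrapping induces an equivalence
\[
(\Pc/\Nc)^{\mathrm{idem}}\simeq\Fun^{\mathrm{ex}}(\Sh_\Lambda(X)^\omega,\Sh_\Sigma(Y)^\omega).
\]
\end{cor}

\begin{proof}
The functor is fully faithful by Corollary~\ref{analytic}.
Every object of the target is a retract of an object in its image, by Recollection~\ref{hu} and Theorem~\ref{main1}.
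\end{proof}

\section{Families of sheaves and assembly}

For the rest of the paper, $\Lambda$ and $\Sigma$ are the zero sections.
We regard a proper correspondence as a family of sheaves on $Y$ parametrized by $X$.
In this section we compute the $K$-theory of such families.
It is convenient to allow any compact subanalytic set $A\subseteq\RR^m$ in place of $Y$.

\begin{defn}
A constructible sheaf on $B\times\RR^m$ is a \emph{family} over the analytic manifold $B$
if its microsupport contains no covector $(\xi,0)$ with $\xi\ne0$.
A map is \emph{admissible} if it is subanalytic and locally Lipschitz.
\end{defn}

Fix an analytic embedding $Y\subseteq\RR^m$.
Proper correspondences are then exactly the families over $X$ supported in $X\times Y$.

\begin{obsv}\label{lipschitz}
The constant sheaf on the graph of a locally Lipschitz map has no covector $(\xi,0)$ with $\xi\ne0$ in its microsupport \cite{Jub}.
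By Recollection~\ref{estimate}, families are therefore stable under admissible pullback in $B$.
Families supported in $B\times A$ are also stable under pushforward along admissible maps $A\to A'$.
Here we extend such a map to the ambient spaces by McShane's formula.
\end{obsv}

\begin{defn}
Let $\Pc_n(A)$ be the category of sheaves on $\Delta^n\times A$ whose extension by zero to $\Delta^n\times\RR^m$ is the restriction of a family over $\RR^n$.
Put
\[
h(A)=|\KK(\Pc_\bullet(A))|.
\]
\end{defn}

By Observation~\ref{lipschitz}, a sheaf lies in $\Pc_n(A)$ if and only if its pullback along the nearest point retraction $\RR^n\to\Delta^n$ is a family.
So $\Pc_n(A)$ is a thick subcategory of $\Sh(\Delta^n\times A)$.
It is contravariant for affine maps of simplices and covariant for admissible maps of $A$.

\begin{lem}\label{homotopy}
We have $h(\emptyset)=0$ and $h(\mathrm{pt})\simeq\KK(k)$.
Admissibly homotopic maps induce homotopic maps on $h$.
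\end{lem}

\begin{proof}
A family supported at one point is locally constant along the base, so $\Pc_n(\mathrm{pt})\simeq\Mod_k^\omega$.
For a simplicial map $\alpha\colon\Delta^n\to[0,1]$, push forward along $(x,a)\mapsto(x,a,\alpha(x))$.
This changes a covector $(\xi,\eta)$ into the covectors $(\xi-\tau\,d\alpha,\eta,\tau)$, so it preserves families.
These functors form a simplicial homotopy between the two inclusions $\Pc_\bullet(A)\to\Pc_\bullet(A\times[0,1])$.
\end{proof}

\begin{prop}\label{excision}
Let $\varphi$ be a nonzero linear function on $\RR^m$.
Put $A_-=A\cap\{\varphi\le2/3\}$, $A_+=A\cap\{\varphi\ge1/3\}$ and $A_0=A_-\cap A_+$.
Then $h(A)$ is the pushout of $h(A_-)\leftarrow h(A_0)\to h(A_+)$.
\end{prop}

\begin{proof}
Let $C$ be a nonempty finite subset of $(1/3,2/3)$.
Let $\Pc_n^C(A)\subseteq\Pc_n(A)$ consist of those $L$ for which the cutoffs $L_{\{\varphi\le c\}}$ and $L_{\{\varphi\ge c\}}$ lie in $\Pc_n(A)$ for every $c\in C$.
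By the Mayer--Vietoris triangles, these cutoffs again lie in $\Pc_n^C(A)$.

Fix $c\in C$.
The triangles $L_{\{\varphi<c\}}\to L\to L_{\{\varphi\ge c\}}$ give a semiorthogonal decomposition of $\Pc^C_n(A)$.
Its first component is the same for $A$ and $A_-$, and the same for $A_+$ and $A_0$.
Its second component is the same for $A$ and $A_+$, and the same for $A_-$ and $A_0$.
By additivity, the proposition holds with $\KK(\Pc_n^C(-))$ in place of $h$.

It remains to show, for every $A$, that the simplicial spectrum
\[
V_n=\operatorname{cofib}\Bigl(\colim_C\KK(\Pc_n^C(A))\to\KK(\Pc_n(A))\Bigr)
\]
has zero realization. Here the sets $C$ are ordered by reverse inclusion.

We first show that a family can be cut locally.
Let $L$ be a family over $\RR^n$ supported in $\RR^n\times A$, and let $x\in\RR^n$.
Near $x$ we have a bound $|\xi|\le\mathrm{const}\cdot|\eta|$ on $\ssupp(L)$.
So the part of $\ssupp(L)$ over $x$ projects properly to $T^*\RR^m$.
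Its image $S_x$ is a closed conic subanalytic isotropic.
By the microlocal Bertini--Sard theorem \cite[\S8.3]{KS},
for all but finitely many $c$ the set $S_x$ contains neither $d\varphi$ nor $-d\varphi$ over $\{\varphi=c\}$.
For such a $c$, the bound on $\xi$ and compactness of $A$ give the same statement for all $x'$ near $x$.
The tensor product estimate now shows that $L_{\{\varphi\le c\}}$ and $L_{\{\varphi\ge c\}}$ are families near $x$.

For a stable subcategory $\Ac\subseteq\Pc_n(A)$, define $V(\Ac)$ in the same way as $V_n$, using the subcategories $\Ac\cap\Pc_n^C(A)$.
We have $V(\Pc_n^{\{c\}}(A))=0$, since adjoining $c$ to $C$ does not change these subcategories.
Let $z\in\pi_iV_n$.
As $\KK$ preserves filtered colimits, $z$ comes from $V(\Ac)$ for some $\Ac$ generated by finitely many objects.
Let $\alpha\colon\Delta^l\to\Delta^n$ be an affine map with image of sufficiently small diameter.
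By the previous paragraph and compactness of $\Delta^n$, the functor $\alpha^*$ takes $\Ac$ into $\Pc_l^{\{c\}}(A)$ for some $c$.
Hence $\alpha^*z=0$.

Barycentric subdivision acts on the chain complex of the simplicial abelian group $\pi_iV_\bullet$.
It is chain homotopic to the identity, because the usual formulas involve only affine maps.
We have just shown that every chain is killed by some power of it.
So this complex is acyclic for every $i$, and $|V_\bullet|=0$.
\end{proof}

\begin{notation}
Put $\Ec(A)=\Fun^L(\Loc(A),\Mod_k)^\omega$. This category is covariant in $A$.
A constructible sheaf $F$ on $A$ defines the object $\Gamma(A,F\otimes-)$ of $\Ec(A)$,
since a triangulation expresses this functor as a finite complex of stalk functors.
By the projection formula, the construction commutes with pushforward.
In a family it is locally constant, by the estimate for proper pushforward.
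We obtain a natural map
\[
w\colon h(A)\longrightarrow\KK(\Ec(A)).
\]
For $A=Y$, Recollection~\ref{hu} identifies $\Ec(Y)$ with $\Loc(Y)^\omega$, and the construction becomes $W$.
\end{notation}

\begin{cor}\label{assembly}
There is an equivalence $Y_+\wedge\KK(k)\simeq h(Y)$, under which $w$ is the assembly map.
\end{cor}

\begin{proof}
Let $A$ be a compact polyhedron or $Y$.
Its admissible singular simplices form a simplicial set with the homotopy type of $A$.
As in \cite{WW}, Lemma~\ref{homotopy} gives a natural map
\[
A_+\wedge\KK(k)\simeq\colim_{\Delta^l\to A}h(\Delta^l)\longrightarrow h(A).
\]
Since $w$ is natural and is an equivalence for a point, the composite of this map with $w$ is assembly.

We show that it is an equivalence for finite simplicial complexes, by induction on the number of vertices.
Realize $A$ in a standard simplex, and let $\varphi$ be the barycentric coordinate of a vertex $v$.
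Up to admissible homotopy, $A_+$ is a point, $A_0$ is the link of $v$, and $A_-$ is the subcomplex spanned by the other vertices.
Proposition~\ref{excision} gives the inductive step.
Finally, $Y$ is an analytic retract of a compact polyhedral neighborhood in $\RR^m$.
\end{proof}

\section{The Whitehead obstruction}

We now pass from the $K$-theory of families to the families themselves.

\begin{notation}
Write $\Ec=\Loc(Y)^\omega$ and $\Pc_n=\Pc_n(Y)$.
Let $\Nc_n$ be the kernel of $W\colon\Pc_n\to\Loc(\Delta^n;\Ec)\simeq\Ec$.
Put
\[
\mathsf P=|\Pc_\bullet^\simeq|,\qquad\mathsf N=|\Nc_\bullet^\simeq|.
\]
\end{notation}

\begin{obsv}\label{quotient}
We may now take $T_t=R_t$, and every sheaf avoids $\Sigma$.
Proposition~\ref{finite-time} holds over the base $\Delta^n$, by extension by zero to a closed manifold.
The functors $R_t$ preserve $\Pc_n$.
As in Corollary~\ref{analytic}, it follows that $\Pc_n/\Nc_n\to\Ec$ is fully faithful.
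Restriction to a vertex and pullback from a point show that its image $\Ec^f$ does not depend on $n$.
By Recollection~\ref{compacts}, every object of $\Ec$ is a retract of an object of $\Ec^f$.
\end{obsv}

\begin{recollection}\label{approximation}
Let $F$ be a simplicial space and $S$ a finite simplicial complex.
After barycentric subdivision of $S$, every map $|S|\to|F|$ is homotopic to the realization of a simplicial map $S\to F$.
This is Kan's simplicial approximation theorem; see \cite{MG} for simplicial spaces.
\end{recollection}

The geometric input in this section is that extensions by objects of $\Nc_n$ can be deformed to split extensions.

\begin{lem}\label{split}
Let $F$ be a simplicial space with a map $a\colon F\to\Pc_\bullet^\simeq$.
Let $F'_n$ be the space of triples $(f,N,e)$, where $f\in F_n$, $N\in\Nc_n$ and $e\colon N\to a(f)$.
Then the projection $q\colon|F'|\to|F|\times\mathsf N$ is an equivalence.
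\end{lem}

\begin{proof}
The projection has a section $z$, given by $e=0$.
It suffices to show that every map from a finite complex to $|F'|$ is freely homotopic to one that factors through $z$.
Indeed, such a map $\alpha$ is then freely homotopic to $zq\alpha$.
This makes $q$ injective on components and on all homotopy groups.

By Recollection~\ref{approximation}, we may start with a simplicial map $(f,N,e)\colon S\to F'$.
The mapping spectrum between two families over $S$ is a finite limit of mapping spectra over its simplices.
So Proposition~\ref{finite-time} gives
\[
\colim_t\map(R_{-t}N,a(f))\simeq\map(N,Wa(f))\simeq\map(WN,Wa(f))=0.
\]
Hence the composite $e_t\colon R_{-t}N\to N\to a(f)$ is null for some $t=t_0$.

By Recollection~\ref{gks}, the sheaves $R_{-t}N$ form a family over each simplex of $S\times[0,t_0]$, and $W$ kills this family.
So the triples $(f,R_{-t}N,e_t)$ define a simplicial homotopy.
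It begins with the given map and ends with one that factors through $z$.
\end{proof}

\begin{recollection}[{\cite{Wal,HLS}}]\label{waldhausen}
Let $\mathcal B$ be a stable category and $\Ac\subseteq\mathcal B$ a thick subcategory.
Let $w_q\mathcal B$ be the category of chains $B_0\to\dots\to B_q$ whose successive cofibers lie in $\Ac$.
Taking cofibers gives a simplicial functor $w_\bullet\mathcal B\to S_\bullet\Ac$ to Waldhausen's $S$-construction.
There are natural equivalences
\[
|(w_\bullet\mathcal B)^\simeq|\simeq(\mathcal B/\Ac)^\simeq,\qquad
|\KK(w_\bullet\mathcal B)|\simeq\KK(\mathcal B/\Ac).
\]
Here the Verdier quotient is not idempotent completed.
\end{recollection}

\begin{thm}\label{square}
Wrapping and the $K$-theory class give an equivalence
\[
\mathsf P\xrightarrow{\ \simeq\ }\Ec^\simeq\times_{\Omega^\infty\KK(\Ec)}\Omega^\infty\bigl(Y_+\wedge\KK(k)\bigr).
\]
\end{thm}

\begin{proof}
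Consider the simplicial spaces
\[
U_q=|(w_q\Pc_\bullet)^\simeq|,\qquad G_q=|(S_q\Nc_\bullet)^\simeq|,
\]
where $w_q$ is taken relative to $\Nc_\bullet$.
Extending a chain by one step amounts to choosing an object of $\Nc_\bullet$ and a map from it to the last term.
So Lemma~\ref{split} and induction give
\[
U_q\simeq\mathsf P\times\mathsf N^q,\qquad G_q\simeq\mathsf N^q.
\]
Thus $G$ is the bar construction of a monoid structure on $\mathsf N$, and $U\to G$ describes an action of this monoid on $\mathsf P$.
The cofiber sequences $N\to0\to N[1]$ show that the monoid is a group.
By Recollection~\ref{waldhausen} and Observation~\ref{quotient}, $|U|\simeq(\Ec^f)^\simeq$.
We obtain a fiber sequence
\[
\mathsf P\longrightarrow(\Ec^f)^\simeq\longrightarrow B\mathsf N.
\]

Repeat the construction with $\Omega^\infty\KK(-)$ in place of $(-)^\simeq$, using additivity in place of Lemma~\ref{split}.
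Since $\Omega^\infty$ preserves realizations of connective spectra, the first fiber sequence maps to a second one,
\[
\Omega^\infty h(Y)\longrightarrow\Omega^\infty\KK(\Ec^f)\longrightarrow B\mathsf N',
\qquad\mathsf N'=|\Omega^\infty\KK(\Nc_\bullet)|.
\]
By definition, $\Omega^\infty\KK(\Nc_n)$ is the loop space of the connected space $|(S_\bullet\Nc_n)^\simeq|$.
Loops commute with realizations of connected pointed spaces, so $\mathsf N'\simeq\Omega|G|=\Omega B\mathsf N$.
As $\mathsf N$ is a group, $\mathsf N\to\mathsf N'$ is an equivalence.
The two fiber sequences therefore have the same base, and
\[
\mathsf P\simeq(\Ec^f)^\simeq\times_{\Omega^\infty\KK(\Ec^f)}\Omega^\infty h(Y).
\]

By cofinality, $\Omega^\infty\KK(\Ec^f)$ is a union of components of $\Omega^\infty\KK(\Ec)$.
By Thomason's theorem \cite{Tho}, an object of $\Ec$ lies in $\Ec^f$ exactly when its class lies in one of these components.
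So we may replace $\Ec^f$ by $\Ec$ in the fiber product.
Corollary~\ref{assembly} completes the proof.
\end{proof}

\begin{thm}\label{main2}
Let $\Lambda$ and $\Sigma$ be the zero sections.
A proper kernel $K$ is represented by a proper correspondence if and only if $\wh(K)=0$.
\end{thm}

\begin{proof}
By Theorem~\ref{square}, $\wh(K)=0$ if and only if the classifying map $X\to\Ec^\simeq$ of $K$ lifts to $\mathsf P$.

Suppose that $L$ represents $K$.
Pull $L$ back along all admissible singular simplices of $X$.
This gives a simplicial map to $\Pc_\bullet^\simeq$, whose realization is a lift.

Conversely, suppose that a lift is given.
Embed $X$ analytically in a Euclidean space, and let $|S|$ be a compact polyhedral neighborhood that retracts to $X$.
After subdivision, the composite $|S|\to X\to\mathsf P$ comes from a simplicial map $S\to\Pc_\bullet^\simeq$.
Sheaves glue along finite closed covers, so this map gives a constructible sheaf $L'$ on $|S|\times Y$.
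Its restriction to each $n$-simplex lies in $\Pc_n$, and $WL'$ is the pullback of $K$.

We still have to check the microsupport condition where simplices meet.
Define $\rho\colon|S|\to|S|$ by replacing each barycentric coordinate $t_i$ with $\max(t_i-\delta,0)$, for a small $\delta>0$, and normalizing.
This map is admissible and homotopic to the identity.
It sends a neighborhood of each point into a single closed simplex.
Let $L$ be the pullback of $L'$ along $\rho|_X$.
Locally on $X$, it is an admissible pullback of a family.
So $L$ is a proper correspondence by Observation~\ref{lipschitz}.
Since $WL'$ is locally constant, $WL\simeq K$.
\end{proof}

\begin{cor}\label{fj}
Let $k=\ZZ$ and let $Y$ be connected.
\begin{enumerate}
\item If the assembly map of $Y$ is an equivalence, then for every $X$ each proper kernel is represented by a proper correspondence.
\item If for every $X$ each proper kernel is so represented, then the assembly map is surjective on homotopy groups.
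\end{enumerate}
\end{cor}

\begin{proof}
In (1) we have $\Wh(Y)=0$.

For (2), surjectivity on $\pi_0$ is the case $X=\mathrm{pt}$.
Put $\Gamma=C_*(\Omega Y)$, so that $\Ec$ is the category of perfect $\Gamma$-modules.
Every finite complex is a homotopy retract of a closed analytic manifold, namely the double of a regular neighborhood.
So by Theorem~\ref{main2}, the map $BGL(\Gamma)\to\Omega^\infty\Wh(Y)$ is null on every finite complex.
Hence $\Sigma^\infty_+BGL(\Gamma)\to\Wh(Y)$ is zero on homotopy groups.
The unit component of $\Omega^\infty\KK(\Ec)$ is $BGL(\Gamma)^+$, which has the same suspension spectrum as $BGL(\Gamma)$.
It follows that $\pi_i\KK(\Ec)\to\pi_i\Wh(Y)$ is zero for $i\ge1$.
\end{proof}

\begin{rem}
For aspherical $Y$, the hypothesis of (1) is the connective part of the Farrell--Jones conjecture for $\ZZ[\pi_1Y]$.
It holds when $\pi_1Y$ is hyperbolic \cite{BLR} or $\mathrm{CAT}(0)$ \cite{Weg}.
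For $Y=S^3$, the conclusion of (2) fails.
Indeed, $C_*(\Omega S^3)=\ZZ[x]$ with $x$ in homological degree $2$, so the reduced part of $\pi_5\KK(\Ec)$ has rank one by Goodwillie's theorem \cite{Goo}.
The reduced part of the source of assembly in this degree is the finite group $K_2(\ZZ)$.
\end{rem}

\begin{example}\label{lens}
Let $k=\ZZ$, let $Y=L(5,1)$, and let $t$ generate $\pi_1Y$.
The element $u=t+t^{-1}-1$ is a unit of $\ZZ[\pi_1Y]$, with inverse $t^2+t^{-2}-1$.
The image of assembly in $\pi_1\KK(\Ec)=K_1(\ZZ[\pi_1Y])$ consists of the classes $\pm t^i$.
Taking determinants shows that $u$ is not among them.
Let $K$ be the kernel on $S^1\times Y$ whose fiber is the wrapped cotangent fiber and whose monodromy is $u$.
Then $K$ is proper and $\wh(K)\ne0$.

We may take $t$ to be the class of an orbit of the free circle action on $Y$.
This action makes $t$, and hence $u$, a natural automorphism of the identity of $\Loc(Y)$.
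Multiplying monodromies by $u$ defines an autoequivalence $\Theta$ of $\Loc(S^1\times Y)\simeq\Fun(S^1,\Loc(Y))$.
The graphs of an inclusion $S^1\times\{y\}\to S^1\times Y$ and of the projection $S^1\times Y\to Y$ are proper correspondences.
Composing $\Theta$ with the functors they induce gives the kernel $K$, up to a shift and a reflection of $S^1$.
By Proposition~\ref{sufficient} and Theorem~\ref{main2}, no proper correspondence induces $\Theta$.
By Theorem~\ref{main1}, one does induce $\Theta\oplus\Theta[1]$.
\end{example}

\begin{thebibliography}{99}
\bibitem{AK} M.~Abouzaid and T.~Kragh, \emph{Simple homotopy equivalence of nearby Lagrangians}, Acta Math. 220 (2018).
\bibitem{BLR} A.~Bartels, W.~L\"uck and H.~Reich, \emph{The $K$-theoretic Farrell--Jones conjecture for hyperbolic groups}, Invent. Math. 172 (2008).
\bibitem{CG} A.~Casson and D.~Gottlieb, \emph{Fibrations with compact fibres}, Amer. J. Math. 99 (1977).
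\bibitem{DM} L.~van den Dries and C.~Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. 84 (1996).
\bibitem{DWW} W.~Dwyer, M.~Weiss and B.~Williams, \emph{A parametrized index theorem for the algebraic $K$-theory Euler class}, Acta Math. 190 (2003).
\bibitem{GKLW} S.~Ganatra, C.~Kuo, W.~Li and H.~Wu, \emph{Functors from Lagrangian correspondences for wrapped sheaf categories}, arXiv:2611.07466.
\bibitem{GPS} S.~Ganatra, J.~Pardon and V.~Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024).
\bibitem{Gao} Y.~Gao, \emph{Functors of wrapped Fukaya categories from Lagrangian correspondences}, arXiv:1712.00225.
\bibitem{Goo} T.~Goodwillie, \emph{Relative algebraic $K$-theory and cyclic homology}, Ann. of Math. 124 (1986).
\bibitem{GKS} S.~Guillermou, M.~Kashiwara and P.~Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012).
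\bibitem{HLS} F.~Hebestreit, A.~Lachmann and W.~Steimle, \emph{The localisation theorem for the $K$-theory of stable $\infty$-categories}, Proc. Roy. Soc. Edinburgh Sect. A 154 (2024).
\bibitem{Hu} Y.~Hu, \emph{Proper kernels in microlocal sheaf theory}, arXiv:2511.02677.
\bibitem{Jub} B.~Jubin, \emph{A microlocal characterization of Lipschitz continuity}, Publ. Res. Inst. Math. Sci. 54 (2018).
\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.
\bibitem{Kuo} C.~Kuo, \emph{Wrapped sheaves}, Adv. Math. 415 (2023).
\bibitem{KL} C.~Kuo and W.~Li, \emph{Duality and kernels in microlocal geometry}, Int. Math. Res. Not. (2025).
\bibitem{Lur} J.~Lurie, \emph{Algebraic $K$-theory and manifold topology}, lecture notes, Harvard University, 2014.
\bibitem{Mat} M.~Mather, \emph{Counting homotopy types of manifolds}, Topology 4 (1965).
\bibitem{MG} A.~Mazel-Gee, \emph{Model $\infty$-categories I: some pleasant properties of the $\infty$-category of simplicial spaces}, preprint, 2014.
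\bibitem{RS} M.~Robalo and P.~Schapira, \emph{A lemma for microlocal sheaf theory in the $\infty$-categorical setting}, Publ. Res. Inst. Math. Sci. 54 (2018).
\bibitem{Tho} R.~Thomason, \emph{The classification of triangulated subcategories}, Compositio Math. 105 (1997).
\bibitem{Wal} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in Math. 1126, Springer, 1985.
\bibitem{Weg} C.~Wegner, \emph{The $K$-theoretic Farrell--Jones conjecture for $\mathrm{CAT}(0)$-groups}, Proc. Amer. Math. Soc. 140 (2012).
\bibitem{WW} M.~Weiss and B.~Williams, \emph{Assembly}, in Novikov Conjectures, Index Theorems and Rigidity, Vol.~2, Cambridge Univ. Press, 1995.
\end{thebibliography}

\end{document}
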